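# A Sharp Threshold for Averaging in Interacting Scalar Field Cosmologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cosmologies with any number of scalar fields, coupled to a barotropic fluid through an arbitrary coupling function, are studied near a nondegenerate zero minimum of the potential in flat and open Friedmann–Lemaître–Robertson–Walker (FLRW) and Bianchi I metrics. A number $\nu\ge0$ measures the strength of the cubic mass resonances, and it vanishes for a single field. For $\nu<1$, every solution that settles into the minimum stays within $\mathcal O(H)$ of a solution of the time-averaged system for all late times, whatever the coupling. No attracting equilibrium is assumed, and the constant $1$ is optimal. For two fields we classify all such solutions. Those that follow no averaged solution exist if and only if $\nu$ exceeds an algebraically defined order $p\geq1$, and they undergo infinitely many bursts of energy exchange, at scale factors $a_{n+1}\asymp a_n^{\nu/(\nu-p)}$. In an explicit model, their existence depends on the coupling to matter.

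## 1. Introduction

A scalar field that settles into a minimum of its potential oscillates much faster than the universe expands. The Hubble parameter $H$ is then a small, decreasing perturbation parameter, and one may try to replace the Einstein–Klein–Gordon equations by their time average. This oscillatory regime has been analyzed in [2–5].

Leon, González, Millano and Franz Silva [1] applied averaging to one field with potential

$$V(\phi)=\tfrac12\phi^2+f\,[1-\cos(\phi/f)],\qquad f>0,\tag{1}$$

which exchanges energy with a fluid at the rate $Q=\frac\lambda2\rho_m\dot\phi$. They concluded that the full and averaged systems share their late-time behavior, and that this behavior does not depend on the coupling.

Further geometries, interactions and potentials were treated in [6–8]. For one field, Leon and Michea [9, Theorem III.1] state an $\mathcal O(H)$ error bound; see also [10]. Their hypotheses include an asymptotically stable equilibrium of the averaged system and a scaling condition on the frequency. Chakraborty, González, Leon and Wang [11] found agreement of the full and averaged limits for two axion-like fields, whose potential has no cubic terms. Hamazaki [12] reduced fields with resonant masses to a truncated Hamiltonian system and related its hyperbolic fixed points to the growth of cosmological perturbations.

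We determine how far the two conclusions of [1] extend. The results are:

1. Both hold for any number of fields and any coupling function when $\nu<1$. The error is $\mathcal O(H)$ in both amplitudes and phases, even when the averaged solution has no limit (Theorem 1).
2. For two resonant fields, almost every solution follows an averaged solution, for every $\nu$. Every exception is an infinite train of bursts (Theorem 2).
3. There is a necessary and sufficient condition for bursts to exist, and a law for their spacing (Theorem 3).
4. Both conclusions of [1] can fail when $\nu>1$ (Proposition 2 and Corollary 2).

Several of our tools are known. Normal forms and the 1:2 resonance are classical [13], and a Hamiltonian reduction for resonant cosmological fields appears in [12]. Lemma 1 is a version of the shadowing argument of Benaïm and Hirsch [14]. It is also known that decaying perturbations can change the limit sets of planar systems [15, 16]. The contribution here is the sharp range of validity for the cosmological system and the classification beyond that range.

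Section 2 collects the averaging tools, section 3 states the cosmological results, and section 4 discusses them. The longer proofs are in the appendices. A bar denotes an averaged quantity and a star denotes complex conjugation. We write $f\asymp g$ when $f/g$ lies between two positive constants.

## 2. Averaging techniques on an infinite time interval

First-order averaging with a small parameter $\varepsilon$ controls the error for times of order $1/\varepsilon$ [13]. A version with $H(t)$ in place of $\varepsilon$ is given in [5]. The usual extension to all times relies on attraction. The next lemma instead compares the decay of the error with the rate at which orbits separate.

**Lemma 1.** *Let $\Phi_\theta$ be the flow of a smooth vector field $R$ on a unit sphere $\mathbb S$. Suppose that $\|D\Phi_{-\theta}\|\le C_1e^{\ell\theta}$ on a set $Z\subset\mathbb S$ for $\theta\geq0$. Let $\xi(\tau)\in Z$ satisfy*

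$$|\xi'-w(\tau)R(\xi)|\le C_2e^{-b\tau},\qquad \tau\ge\tau_0,$$

*where $w\geq0$ is continuous and $\ell w\le b-\delta$ for some $\delta>0$. Then the equation $\bar\xi'=wR(\bar\xi)$ has a solution with $|\xi-\bar\xi|\le C_1C_2\delta^{-1}e^{-b\tau}$. If $Z=\mathbb S$, no other solution is within $\mathcal O(e^{-b\tau})$ of $\xi$.*

**Proof.** Let $\theta'=w$ and $\xi_T(\tau)=\Phi_{\theta(\tau)-\theta(T)}(\xi(T))$. For $T\ge\tau$,

$$|\partial_T\xi_T(\tau)|\le C_1C_2e^{-b\tau-\delta(T-\tau)}.$$

Since $\xi_\tau(\tau)=\xi(\tau)$, the limit $\bar\xi=\lim_{T\to\infty}\xi_T$ has the required properties. If $Z=\mathbb S$, two solutions at distance $\mathcal O(e^{-bT})$ at time $T$ are at distance $\mathcal O(e^{-\delta T})$ at time $\tau_0$. Letting $T\to\infty$ gives uniqueness. ∎

### 2.1 Example: the 1:2 resonance

On the unit sphere of $\mathbb C^2$, take

$$R(\xi)=-i\alpha\,(\xi_1^*\xi_2,\ \xi_1^2),\qquad\alpha>0.\tag{2}$$

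Define real functions $I,J,K$ by

$$I=|\xi_1|^2,\qquad K+iJ=\xi_1^{*2}\xi_2,\qquad\text{so that}\quad K^2+J^2=I^2(1-I).\tag{3}$$

Along the flow,

$$\partial_\theta I=2\alpha J,\qquad\partial_\theta J=\alpha(2I-3I^2),\qquad\partial_\theta K=0.\tag{4}$$

We have $|K|\le K_{\max}=\sqrt{4/27}$ and $I\geq|K|$. If $0<|K|<K_{\max}$, then $I$ is periodic and nonconstant. If $K=0$, then either $I\equiv0$ or $I=\operatorname{sech}^2\alpha(\theta-\theta_0)$.

**Proposition 1.** *For the flow of (2), $\max_{\mathbb S}\|D\Phi_{-\theta}\|\asymp e^{\alpha\theta}$ for $\theta\geq0$. On each set $\{|K|\ge\kappa\}$ with $\kappa>0$, one has $\|D\Phi_{-\theta}\|=\mathcal O(e^{\ell\theta})$ for every $\ell>0$.*

**Proof.** See Appendix A.

## 3. Averaging methods applied to interacting multi-field cosmology

Let $\phi\in\mathbb R^N$. The potential $V$ and the coupling function $\chi>0$ are smooth, with

$$V=V_2+V_3+\mathcal O(|\phi|^4),\qquad V_2=\tfrac12\sum m_j^2\phi_j^2,\qquad V_3=\tfrac16\sum V_{jln}\phi_j\phi_l\phi_n,$$

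where $m_j>0$ and $V_{jln}$ is symmetric. The fluid has pressure $(\gamma-1)\rho_m$ with $0<\gamma\le2$. Curvature and shear enter through

$$G_0(a)=-3ka^{-2}+\sigma_0^2a^{-6},\qquad k\in\{0,-1\}.$$

The field equations of [1], written for $N$ fields, are

$$\begin{aligned}
&\ddot\phi+3H\dot\phi+\nabla V=\tfrac12(4-3\gamma)\rho_m\nabla\ln\chi,\\
&\dot\rho_m+3\gamma H\rho_m=-\tfrac12(4-3\gamma)\rho_m\,\dot\phi\cdot\nabla\ln\chi,\\
&\dot a=aH,\qquad \dot H=-\tfrac12(\gamma\rho_m+|\dot\phi|^2)+\tfrac16aG_0'(a),\\
&3H^2=\rho_m+\tfrac12|\dot\phi|^2+V+G_0(a).
\end{aligned}\tag{5}$$

The second equation integrates to

$$\rho_m=\rho_0A(\phi),\qquad\rho_0=Ma^{-3\gamma},\qquad A=(\chi/\chi(0))^{(3\gamma-4)/2}.$$

The constants $M\ge0$, $k$ and $\sigma_0$ are fixed from now on. We call a solution with $H>0$ **relaxing** if $(\phi,H)\to(0,0)$ as $t\to\infty$.

Put $\mathsf m=\operatorname{diag}(m_j)$ and introduce the complex amplitudes

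$$z=e^{i\mathsf mt}\,\frac{\mathsf m\phi+i\dot\phi}{\sqrt6\,H},\qquad\Omega_j=|z_j|^2,\qquad\Omega=|z|^2.$$

The state vector is $\mathbf x=(z,\Omega_m,\Omega_k,\Omega_\sigma)$, where

$$\Omega_m=\frac{\rho_m}{3H^2},\qquad\Omega_k=-\frac{k}{a^2H^2},\qquad\Omega_\sigma=\frac{\sigma_0^2}{3a^6H^2}.$$

Averaging the leading terms of (5) over $t$ gives, in the time $\tau=\ln a$,

$$\begin{aligned}
&\partial_\tau\bar H=-\tfrac32\bar\Gamma\bar H,\qquad\partial_\tau\bar z=\tfrac32(\bar\Gamma-1)\bar z+R(\bar z),\\
&\partial_\tau\bar\Omega_m=3(\bar\Gamma-\gamma)\bar\Omega_m,\quad\partial_\tau\bar\Omega_k=(3\bar\Gamma-2)\bar\Omega_k,\quad\partial_\tau\bar\Omega_\sigma=3(\bar\Gamma-2)\bar\Omega_\sigma.
\end{aligned}\tag{6}$$

Here $\bar\Gamma=\bar\Omega+\gamma\bar\Omega_m+\frac23\bar\Omega_k+2\bar\Omega_\sigma$, and the constraint is $\bar\Omega+\bar\Omega_m+\bar\Omega_k+\bar\Omega_\sigma=1$. The vector field $R$ comes from the resonant cubic terms of $V$:

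$$R_j=-\frac{i\sqrt6}{4}\,m_j\frac{\partial\mathcal K}{\partial z_j^*},\qquad\mathcal K(z)=\sum_{m_j=m_l+m_n}\frac{V_{jln}}{m_jm_lm_n}\operatorname{Re}(z_j^*z_lz_n).\tag{7}$$

The function $\mathcal K$ is invariant under $z\mapsto e^{i\mathsf mt}z$, so $R$ is tangent to spheres. Let $\Phi_\theta$ be its flow on the unit sphere $\mathbb S\subset\mathbb C^N$. The **averaged solutions** are then

$$3\bar H^2=3Ea^{-3}+\rho_0+G_0,\qquad\bar\Omega=\frac{E}{a^3\bar H^2},\qquad\bar z=\sqrt{\bar\Omega}\;\Phi_{\theta(\tau)}(\xi_0),\qquad\partial_\tau\theta=\sqrt{\bar\Omega},\tag{8}$$

with $E\ge0$ and $\xi_0\in\mathbb S$. The other components are the corresponding fractions of $3\bar H^2$. The coupling function does not appear in (6)–(8).

We say that a solution **tracks** an averaged solution if

$$\Delta(\tau):=|\mathbf x-\bar{\mathbf x}|+|H/\bar H-1|\longrightarrow0\qquad(\tau\to\infty).$$

### 3.1 Any number of scalar fields with arbitrary coupling to matter

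Let $\gamma_*$ be the smallest of $1$, $\gamma$ (included if $M>0$) and $2/3$ (included if $k=-1$). The limit $\Omega_\infty$ of $\bar\Omega$ in (8) is $0$ if $\gamma_*<1$ or $E=0$. Otherwise it is $3E/(3E+M)$ for $\gamma=1$, and $1$ for $\gamma\ne1$. Define

$$\Lambda=\lim_{\theta\to\infty}\frac1\theta\ln\max_{\mathbb S}\|D\Phi_{-\theta}\|,\qquad\nu=\tfrac23\Lambda\sqrt{\Omega_\infty}.\tag{9}$$

The limit exists by subadditivity, and $0\le\Lambda\le\max_{\mathbb S}\|DR\|$.

**Theorem 1.**

1. *A solution of (5) is relaxing if $|\phi|$ and $H>0$ are small enough at one time. Along every relaxing solution, $\Omega$ has a limit $\Omega_\infty$, which defines $\nu$ through (9).*
2. *Every relaxing solution with $\nu<1$ tracks an averaged solution with $\Delta=\mathcal O(H)$. If $\Omega_\infty>0$, only one averaged solution satisfies this estimate.*
3. *For every coupling function, every averaged solution with $E>0$ and $\nu<1$ is tracked, with $\Delta=\mathcal O(H)$, by a relaxing solution.*

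**Proof.** See Appendix B.

Parts 2 and 3 give a precise form of independence of the coupling: below the threshold, the same averaged solutions with $E>0$ are realized for every $\chi$. The condition $\nu<1$ is automatic in open models and in the presence of a fluid with $\gamma<1$. It also holds whenever $R=0$, which gives the following.

**Corollary 1.** *Suppose that $V_{jln}=0$ whenever $m_j=m_l+m_n$. For every relaxing solution there is a constant $c\in\mathbb C^N$ such that*

$$\mathsf m\phi+i\dot\phi=\sqrt6\,a^{-3/2}e^{-i\mathsf mt}c+\mathcal O(H^2),\qquad3H^2=3|c|^2a^{-3}+Ma^{-3\gamma}+G_0+\mathcal O(H^3).$$

This covers every single-field potential with a nondegenerate zero minimum, including (1), and the axion-like potential of [11].

The rate $\mathcal O(H)$ is optimal. For one field in a flat vacuum model, (5) and Corollary 1 give

$$\tfrac{d}{dt}\ln(a^{3/2}H)=\tfrac32H\cos(2m_1t-2\arg c)+\mathcal O(H^2),$$

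so $H/\bar H$ oscillates with an amplitude comparable to $H$.

For (1) the frequency at the minimum is $\sqrt{1+1/f}$, whereas the amplitude in [1] is defined with unit frequency. With the true frequency, as in [6], the Friedmann constraint survives averaging. In particular, no relaxing solution approaches the state in which all density parameters vanish, which is listed as a sink in [1].

### 3.2 Two scalar fields in resonance

For $N=2$, Theorem 1 leaves open only the case

$$m_2=2m_1,\qquad V_{112}\ne0,\qquad\Omega_\infty>0,$$

up to relabeling the fields. In this case $\gamma_*=1$, $k=0$, and $E=\lim a^3H^2\Omega>0$. By rescaling time and reflecting $\phi_2$, we may take $m_1=1$ and $g:=V_{112}>0$. Then (7) is the vector field (2) with $\alpha=\sqrt6\,g/8$. Proposition 1 gives $\Lambda=\alpha$, so

$$\nu=g\sqrt{\Omega_\infty/24}.\tag{10}$$

**Theorem 2.** *Along a relaxing solution with $\Omega_\infty>0$, the function $K(z/|z|)$ has a limit $K_\infty$. Exactly one of the following holds.*

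1. *$K_\infty\ne0$. The solution tracks an averaged solution with $\Delta=\mathcal O(H)$.*
2. *$K_\infty=0$ and $\Omega_1\to0$. The solution tracks an averaged solution with $\bar z_1\equiv0$.*
3. *$K_\infty=0$ and $\Omega_1\not\to0$. The solution tracks no averaged solution. There are scale factors $a_n$, with $a_{n+1}/a_n\to\infty$, such that*

$$\Omega_1=\Omega_\infty\sum_{n\ge1}\operatorname{sech}^2\!\Big(\frac{3\nu}2\ln\frac a{a_n}\Big)+o(1).\tag{11}$$

*Outside a Lebesgue-null set of data $(\phi,\dot\phi)$ at a fixed value of $a$, these solutions have $0<|K_\infty|<K_{\max}$, and then $\Omega_1$ and $\Omega_2$ have no limits.*

**Proof.** See Appendix C.

We call solutions of the third kind **bursting**. In each burst, almost all the scalar energy passes to the light field and then returns to the heavy one.

Appendix D defines an order $p\in[1,\infty]$ by an algebraic recursion. Its inputs are $E,M,\sigma_0,\gamma$ and the Taylor coefficients of $V$ and $\chi$ at the origin. Finitely many steps decide whether $p<\nu$.

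**Theorem 3.** *Let $\gamma_*=1$. Bursting solutions with a given $E>0$ exist if and only if $\nu>p$. Each of them satisfies*

$$a_{n+1}\asymp a_n^{\nu/(\nu-p)}.\tag{12}$$

*In particular, none exists when $g^2\Omega_\infty\le24$.*

**Proof.** See Appendix D.

### 3.3 Two scalar fields non-minimally coupled to dust

Take $k=0$, $\gamma=1$ and the interaction of [1], namely $\chi=\chi_0e^{\lambda\phi_1}$ and $Q=\frac\lambda2\rho_m\dot\phi_1$. Let

$$V=\tfrac12\phi_1^2+2\phi_2^2+\tfrac g2\phi_1^2\phi_2+\tfrac\beta4\phi_1^4+\mathcal O(|\phi|^5).\tag{13}$$

**Proposition 2.** *For this model, set*

$$\mathcal M=\frac{g^2\Omega_\infty-6}{2g^2}\Big(\beta-\frac{5(g^2+3)}{48}\Big)+\frac{1-\Omega_\infty}{4}\Big(\lambda^2-\frac38\Big).\tag{14}$$

*Then $p=1$ if $\mathcal M\ne0$, and $p\ge2$ if $\mathcal M=0$.*

**Proof.** See Appendix E.

For any prescribed $\nu>1$, one can choose $g$ and $\beta$ so that (10) holds and $\mathcal M\ne0$. Theorem 3 then gives a solution that tracks no averaged solution. Hence the constant $1$ in Theorem 1 cannot be increased.

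**Corollary 2.** *Let $M>0$ and take the nonnegative potential*

$$V=\tfrac12\phi_1^2+2\phi_2^2+\tfrac92\phi_1^2\phi_2+\tfrac{35}{16}\phi_1^4+\phi_1^6.$$

*If $\lambda^2=3/8$, every relaxing solution tracks an averaged solution. For every other $\lambda$, bursting solutions exist for each $\Omega_\infty\in(8/27,1)$.*

**Proof.** Here $g=9$ and $\beta=35/4=5(g^2+3)/48$. Thus

$$\mathcal M=\tfrac14(1-\Omega_\infty)(\lambda^2-\tfrac38),\qquad\nu^2=\tfrac{27}8\Omega_\infty<4.$$

If $\lambda^2=3/8$, then $p\geq2>\nu$ whenever $\Omega_\infty>0$, and Theorems 1–3 give the first claim. Otherwise $p=1$, and $\nu>1$ exactly when $\Omega_\infty>8/27$. ∎

## 4. Results and Conclusions

Near a nondegenerate zero minimum, the averaged system describes the full dynamics with error $\mathcal O(H)$ for all late times whenever $\nu<1$. This holds for any number of fields and every coupling function. The threshold compares two rates: when $\Omega_\infty>0$, the neglected terms decay like $a^{-3/2}$, while averaged orbits can separate like $a^{3\nu/2}$.

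Above the threshold, the neglected terms can decide the late-time behavior. For two fields they produce bursting solutions exactly when $\nu>p$. The coupling to matter is absent from the averaged system but enters $p$. Two models with the same averaged system can therefore have different sets of late-time behaviors.

Bursting solutions require an exact mass resonance and form a set of measure zero. The classification for $N\ge3$ and $\nu\geq1$ remains open. We have not treated $\gamma=0$, degenerate minima, minima with $V>0$, or the Bianchi III metric considered in [6, 9].

## Appendix A. Proof of Proposition 1

The variational equations of (2) are

$$\partial_\theta\delta_1=-i\alpha(\delta_1^*\xi_2+\xi_1^*\delta_2),\qquad\partial_\theta\delta_2=-2i\alpha\xi_1\delta_1.$$

They imply $\partial_\theta(2|\delta_1|^2+|\delta_2|^2)=4\alpha\operatorname{Im}(\delta_1^{*2}\xi_2)$, so $\|D\Phi_\theta\|\le\sqrt2\,e^{\alpha|\theta|}$. At the fixed point $(0,1)$, the equation for $\delta_1$ has eigenvalues $\pm\alpha$. This proves the first claim.

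The fields $R$ and $X=(i\xi_1,2i\xi_2)$ commute. Up to constants, they are the Hamiltonian vector fields of $K$ and $|\xi|^2$. By (4), they can be dependent only where $K=0$ or $|K|=K_{\max}$.

On a set $\kappa\le|K|\le K_{\max}-\kappa'$ with $\kappa'>0$, use the frame $R$, $X$, $\nabla K/|\nabla K|^2$, with the gradient taken on $\mathbb S$. The third component of a solution of the variational equations is constant. The derivatives of the other two components are bounded multiples of it. Growth on this set is therefore at most linear.

Near the two circles $|K|=K_{\max}$, write $K=I\sqrt{1-I}\cos\psi$, with $\psi=\arg(\xi_1^{*2}\xi_2)$. On these circles the Hessian of $K$ in $(I,\psi)$ is definite and is preserved by $D\Phi_\theta$. The transverse components thus stay bounded, and the component along $X$ grows at most linearly.

Given $\ell>0$, choose $T$ such that $\|D\Phi_{-T}\|<e^{\ell T}$ on the circles. The inequality persists on an invariant neighborhood $|K|\ge K_{\max}-\kappa'$, where it can be iterated. ∎

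## Appendix B. Proof of Theorem 1

**Step 1: confinement.** Put $W=(\mathsf m\phi+i\dot\phi)/\sqrt6$. Choose $r_0$ so that $V\ge V_2/2$ and $\frac12\le A\le2$ for $|\phi|\le r_0$. In this region, (5) gives

$$|W|\le CH,\qquad\rho_0\le CH^2,\qquad-3H^2\le\dot H\le0.$$

Suppose that $|\phi|\le r_0$ and $0<H\le H_0$ at one time, with $H_0$ small. Then $|\phi|\le CH_0<r_0$ from that time on, and the solution is global to the future. Since $1/H$ grows at most linearly in $t$, we have $a\to\infty$. Every relaxing solution eventually satisfies these assumptions.

**Step 2: removal of the oscillating terms.** Let $\mathcal T=\frac d{dt}+i\mathsf m+\frac32H$. The Klein–Gordon equation reads

$$\mathcal TW=\tfrac32HW^*+\mathcal Q(W)+\rho_0\mathbf b+\mathcal O(H^2|W|),$$

where $\mathcal Q=-\frac i{\sqrt6}\nabla V_3(\phi)$ and $\mathbf b=-\frac i{\sqrt6}\nabla A(0)$.

Substitute $\phi_j=\sqrt{3/2}\,(W_j+W_j^*)/m_j$. Under $W\mapsto e^{-i\mathsf mt}W$, each monomial of $\mathcal Q_j$ is multiplied by some $e^{-i\omega t}$. The monomials with $\omega=m_j$ add up to $R_j$. Define $B_j$ by dividing each monomial of $R_j-\mathcal Q_j$ by $i(m_j-\omega)$. Set

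$$Y=W+\tfrac{3i}4H\mathsf m^{-1}W^*+B(W)+\rho_0\mathbf b_1+H\rho_0\mathbf b_2,$$

where

$$i\mathsf m\mathbf b_1=-\mathbf b,\qquad i\mathsf m\mathbf b_2=-\tfrac{3i}4\mathsf m^{-1}\mathbf b^*-(\tfrac32-3\gamma)\mathbf b_1.$$

The four corrections cancel, in order, $\frac32HW^*$, $\mathcal Q-R$, $\rho_0\mathbf b$, and the resulting terms proportional to $H\rho_0$. Hence

$$|Y-W|\le C(H|W|+\rho_0)\le CH^2,\qquad\mathcal TY=R(Y)+\mathcal O\big(H^2(|Y|+\rho_0)\big).$$

For $y=a^{3/2}e^{i\mathsf mt}Y$, we obtain

$$\partial_\tau y=\frac{R(y)}{a^{3/2}H}+\mathcal O\big(H(|y|+a^{3/2}\rho_0)\big),\qquad\big|\partial_\tau|y|\big|\le CH\big(|y|+a^{3/2}\rho_0\big).\tag{B.1}$$

The second estimate uses the tangency of $R$ to spheres. The constants depend only on $V$, $A$ and $\gamma$.

**Step 3: decay.** Take $H_0$ so small that $CH_0\le\delta:=\frac12\min\{1,\gamma\}$. Gronwall's inequality gives $|y|\le Ca^\delta(1+a^{3/2}\rho_0)$. Thus $W$ decays like a power of $a$, and so does $H$ by the Friedmann equation. The solution is relaxing, and $\int^\infty H\,d\tau<\infty$.

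A second application of Gronwall's inequality now gives

$$|W|\le C(a^{-3/2}+\rho_0),\qquad H\le Ca^{-3\gamma_*/2}.$$

The Friedmann equation also gives

$$3H^2=3a^{-3}|y|^2+\rho_0+G_0+\mathcal O(H^3).\tag{B.2}$$

If $\gamma_*\le1/2$, then $H^2\asymp\rho_0$ and $a^{-3/2}=\mathcal O(H^2)$. Both $z$ and every $\bar z$ are $\mathcal O(H)$. Every relaxing solution then tracks every averaged solution with $\Delta=\mathcal O(H)$, which proves the theorem in this case.

Let $\gamma_*>1/2$. Then $a^{3/2}\rho_0$ is nonincreasing and tends to zero, and (B.1) shows that $|y|^2$ has a limit $E$. If $E=0$, Gronwall's inequality integrated from infinity gives $|y|\le Ca^{3/2}\rho_0$. Thus $z=\mathcal O(H)$, and by (B.2) the solution tracks the averaged solution with $E=0$, with $\Delta=\mathcal O(H)$.

**Step 4: tracking for $E>0$.** Now $H\asymp e^{-b\tau}$ with $b=3\gamma_*/2$, and (B.1) gives $|y|^2=E+\mathcal O(H)$. Use this $E$ in (8) and put $\xi=y/|y|$. Equations (B.1) and (B.2) give

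$$H/\bar H=1+\mathcal O(H),\qquad z=\sqrt{\bar\Omega}\,\xi+\mathcal O(H),\qquad\partial_\tau\xi=\sqrt{\bar\Omega}\,R(\xi)+\mathcal O(H).\tag{B.3}$$

All density parameters $\Omega,\Omega_m,\Omega_k,\Omega_\sigma$ are therefore within $\mathcal O(H)$ of their averaged values, for every $\nu$. This completes part 1.

If $\nu<1$, then $\Lambda\sqrt{\Omega_\infty}<b$, because either $\gamma_*=1$ or $\Omega_\infty=0$. Apply Lemma 1 for large $\tau$, with $Z=\mathbb S$, $w=\sqrt{\bar\Omega}$ and $\ell$ slightly larger than $\Lambda$. This gives $\Delta=\mathcal O(H)$. When $\Omega_\infty>0$, tracking determines $E=\lim a^3H^2\Omega$, and Lemma 1 gives uniqueness. Part 2 follows.

**Step 5: the converse.** Fix an averaged solution with $E=E_0>0$ and $\nu<1$, and put $\bar y=a^{3/2}\bar H\bar z$. Choose $0<r<\sqrt{E_0}/4$ such that $\nu<1$ whenever $|\sqrt E-\sqrt{E_0}|\le2r$.

For each $c$ in the closed ball of radius $r$ about $\bar y(\tau_0)$, start a solution at $t=0$, $\tau=\tau_0$, with $W=a^{-3/2}c$. As $\tau_0\to\infty$, we have $y(\tau_0)-c\to0$ uniformly in $c$. As long as $\big||y|-\sqrt{E_0}\big|\le2r$, we also have $H\asymp e^{-b\tau}$ uniformly. By (B.1), $|y|$ then changes by $\mathcal O(e^{-b\tau_0})$. For large $\tau_0$ the bound on $|y|$ therefore persists, and the constants in (B.3) are independent of $c$ and $\tau_0$.

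Step 4 assigns to $c$ an averaged solution $\bar y_c$. The map $\Psi(c)=\bar y_c(\tau_0)$ is continuous, because $E$ and the limit in Lemma 1 are uniform limits of continuous functions of $c$. For large $\tau_0$, it satisfies $|\Psi(c)-c|\le r$.

Brouwer's theorem gives a fixed point of $c\mapsto\bar y(\tau_0)+c-\Psi(c)$ in the ball. At this point $\bar y_c=\bar y$, which proves part 3. ∎

## Appendix C. Proof of Theorem 2

### C.1 The tracking cases

By (B.3), $\partial_\tau K(\xi)=\mathcal O(H)$, so $K_\infty$ exists. If $K_\infty\ne0$, apply Lemma 1 and Proposition 1 with $Z=\{|K|\ge|K_\infty|/2\}$, $\ell=1$ and $b=3/2$. This proves case 1.

If $I\to0$, then (4) and (B.3) give $\partial_\tau J\ge\alpha\sqrt{\bar\Omega}\,I-CH$ at late times. Since $J$ is bounded, $I$ is integrable in $\tau$. Then $\partial_\tau\xi_2=\mathcal O(I+H)$ is integrable, and $\xi$ converges to a fixed point $(0,e^{i\varphi})$ of $\Phi$. This proves case 2.

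### C.2 Hamiltonian form

Put

$$u=a^{3/2},\qquad\varepsilon=1/u,\qquad s=\ln u,\qquad q=u\phi,\qquad v=u\dot\phi,\qquad\mu=\tfrac13Mu^{2-2\gamma}.$$

The quantity $\mu$ is bounded at late times because $\gamma_*=1$. Define

$$\mathcal E=3u^2H^2=\tfrac12|v|^2+u^2V(q/u)+3\mu A(q/u)+\sigma_0^2u^{-2},\qquad F(x)=4\sqrt{x/3}.$$

Then $dt/du=F'(\mathcal E)$, and (5) becomes

$$\frac{dq}{du}=F'(\mathcal E)v+\varepsilon q,\qquad\frac{dv}{du}=-F'(\mathcal E)\nabla_q\mathcal E-\varepsilon v.$$

These are Hamilton's equations for

$$\mathsf H=F(\mathcal E)+\varepsilon\,q\cdot v.\tag{C.1}$$

In particular, the evolution preserves Lebesgue measure in $(q,v)$. Suppose that a set of data of positive measure had $E>0$ and $K_\infty\in\{0,\pm K_{\max}\}$. By Egorov's theorem, a subset of positive measure would eventually lie in a fixed ball, with $K$ converging uniformly. The part of that ball where $K$ is within $\delta$ of these three values has measure tending to zero with $\delta$. This contradiction, together with case 1 and section 2.1, proves the last assertion of the theorem.

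### C.3 Normal form

We use the bracket $\{f,f_1\}=\nabla_qf\cdot\nabla_vf_1-\nabla_vf\cdot\nabla_qf_1$ and write

$$\mathcal N_j=\tfrac12(v_j^2+m_j^2q_j^2),\qquad\mathcal N=\mathcal N_1+\mathcal N_2,\qquad h=\sqrt{\mathcal N/3+\mu},\qquad\mathcal L=\{\cdot,\mathcal N\}.$$

The flow of $\mathcal N$ is $2\pi$-periodic. Let $\langle f\rangle$ be the mean over this flow.

Expand $\mathsf H\sim\sum\varepsilon^n\mathsf H_n$ with $\mu$ as an independent parameter. Then $\mathsf H_0=4h$, and each $\mathsf H_n$ is a polynomial in $q,v,\mu,h^{\pm1}$. This class is closed under brackets, averaging and $\mu\partial_\mu$. It is also closed under inversion of $\mathcal L$ on functions of zero mean.

At step $n\geq1$, let $\mathsf H_n$ denote the current coefficient of $\varepsilon^n$, and solve

$$\frac2{3h}\mathcal LS_n=\mathsf H_n-\langle\mathsf H_n\rangle,\qquad\langle S_n\rangle=0.$$

Change variables by the time-one map of $\varepsilon^nS_n$. This replaces $\mathsf H_n$ by $\hat{\mathsf H}_n=\langle\mathsf H_n\rangle$ and leaves lower orders unchanged. The time dependence of the change contributes only at higher orders, since

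$$\partial_u(\varepsilon^nS_n)=-\varepsilon^{n+1}\big(n+(2\gamma-2)\mu\partial_\mu\big)S_n.$$

Fix an integer $L\ge3\nu+2$. After $L$ steps, the Hamiltonian is

$$4h+\sum_{n=1}^L\varepsilon^n\hat{\mathsf H}_n+\mathcal O(\varepsilon^{L+1}),$$

in $C^1$ on compact subsets of $\{\mathcal N>0\}$.

In the new variables, put $\zeta=(\mathsf mq+iv)/\sqrt6$. From now on, $I,J,K$ are evaluated at $\zeta/|\zeta|$. They differ by $\mathcal O(\varepsilon)$ from their values at $z/|z|$. Since each $\hat{\mathsf H}_n$ commutes with $\mathcal N$, we have $|\zeta|^2=E+\mathcal O(e^{-Ls})$.

The polynomials invariant under the flow of $\mathcal N$ are generated by $|\zeta_1|^2$, $|\zeta_2|^2$ and the real and imaginary parts of $\zeta_1^{*2}\zeta_2$. On each sphere, $\hat{\mathsf H}_n$ therefore belongs to the algebra $\mathcal R$ of real polynomials in $I,J,K$ subject to (3). Let $\mathcal R_0$ be the ideal generated by $I,J,K$. Its elements are $\mathcal O(I)$.

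The bracket $[\cdot,\cdot]=\mathcal N\{\cdot,\cdot\}$ takes values in $\mathcal R_0$, because

$$[I,K]=2J,\qquad[J,K]=2I-3I^2,\qquad[I,J]=-2K.$$

The first normalized term is

$$\hat{\mathsf H}_1=\frac2{3h}\langle V_3\rangle=\mathcal N\,\frac{g|\zeta|}{\sqrt{24}\,h}\,K.$$

Let $\mathcal S=\{j+(2\gamma-2)l:\ j,l\in\mathbb N_0\}$ if $M>0$, and $\mathcal S=\mathbb N_0$ if $M=0$. Evaluate the coefficients at $|\zeta|^2=E$ and, when $\mu\to0$, expand them in powers of $\mu$. With a prime now denoting $d/ds$, every $f\in\mathcal R$ satisfies

$$f'=\sum_{b\in\mathcal S,\ b<L}e^{-bs}[f,\mathsf k_b]+\mathcal O(e^{-Ls}),\qquad\mathsf k_b\in\mathcal R.\tag{C.2}$$

Here $\mathsf k_0=\nu K$, and $\mathsf k_b$ is a constant multiple of $K$ for $b<1$. Each $\mathsf k_b$ is independent of $L>b$.

### C.4 Bursts

Fix $\delta>0$. Consider a solution for which

$$I(s_*)\ge\delta,\qquad|K(s)|\le1/20\quad\text{for }s\ge s_*,\tag{C.3}$$

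where $s_*$ is sufficiently large in terms of $\delta$, $E$ and the model. All constants below are uniform over such solutions.

By (C.2), $I'\ge-(2\nu+1)I-Ce^{-Ls}$. Integration gives $I\ge e^{-(2\nu+1)s}$ for $s\geq s_*$. Consequently,

$$e^{-Ls}\le e^{-(\nu+1)s}I.\tag{C.4}$$

Put $\eta=J/I$, and let $b_1$ be the least positive element of $\mathcal S$. Then

$$(\ln I)'=2\nu\eta+\mathcal O(e^{-b_1s}),\qquad\eta'=\nu(2-2\eta^2-3I)+\mathcal O(e^{-b_1s}),\qquad1-\eta^2=I+\frac{K^2}{I^2}.\tag{C.5}$$

**Lemma 2.** *Assume (C.3) and $I\not\to0$. Then $\eta$ has an unbounded sequence of consecutive zeros $s_1<r_1<s_2<r_2<\cdots$, with $I(s_n)\ge0.7$ and $I(r_n)\le0.1$. Moreover,*

$$I(s)\asymp e^{-2\nu|s-s_n|}\quad\text{between }s_n\text{ and an adjacent }r_j,\tag{C.6}$$

$$|K(r_n)|\asymp I(r_n)\asymp e^{-\nu(s_{n+1}-s_n)},\tag{C.7}$$

$$\int_{r_n}^\infty e^{-bs}I\,ds\asymp e^{-bs_{n+1}}\quad\text{for each fixed }b\in(0,2\nu).\tag{C.8}$$

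**Proof.** In the strip $|\eta|\le1/2$ we have $I^2(\frac34-I)\le K^2\le1/400$. Thus either $I\le0.1$ or $I\ge0.7$. By (C.5), $\eta'\ge\nu$ in the first case and $\eta'\le-\nu/2$ in the second. Every entry into the strip therefore leads to a monotone crossing, which takes time at most $2/\nu$.

If there were finitely many crossings, then eventually $\eta\geq1/2$ or $\eta\le-1/2$. The first alternative contradicts $I\le1$, and the second gives $I\to0$. So there are infinitely many. Let $s_n$ be the downward zeros and $r_n$ the upward zeros that follow them.

Between $s_n$ and an adjacent $r_j$, we have $|\eta|\ge1/2$ outside two intervals of bounded length. Hence $I\le Ce^{-\nu|s-s_n|}$ there, and $\int I\,ds\le C$. Integrating the equation for $\eta$ over the same interval gives $\int(1-\eta^2)\,ds\le C$, and so $\int(1-|\eta|)\,ds\le C$. The equation for $\ln I$ now gives (C.6).

Applying (C.6) on both sides of $r_n$ shows that $r_n=\frac12(s_n+s_{n+1})+\mathcal O(1)$. Since $|K|=I\sqrt{1-I}$ at $r_n$, (C.7) follows.

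For the upper bound in (C.8), use (C.6) on $[r_n,s_{n+1}]$ and $I\le1$ afterwards. For the lower bound, integrate over $[s_{n+1},s_{n+1}+1]$, where $I$ is bounded below. ∎

In case 3 of the theorem, (C.3) holds for some $\delta$ and arbitrarily large $s_*$. Since $K\to0$, (C.7) gives $s_{n+1}-s_n\to\infty$, and (3) gives $I(s_n)\to1$.

By (C.2) and continuous dependence, $I(s_n+x)\to\operatorname{sech}^2\nu x$ locally uniformly in $x$. Together with (C.6), this proves (11), with $a_n=e^{2s_n/3}$.

Thus $\liminf\Omega_1=0<\limsup\Omega_1$. By section 2.1, along an averaged solution $\bar\Omega_1$ either tends to zero or stays away from zero. No averaged solution is tracked. ∎

## Appendix D. Proof of Theorem 3

### D.1 Definition of $p$

Let $\mathcal D=\nu[\cdot,K]$. Modulo multiples of $K$, the ideal $\mathcal R_0$ has the ordered basis

$$I,\ J,\ I^2,\ IJ,\ I^3,\ I^2J,\ \dots$$

In this basis,

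$$\mathcal DI^n=2\nu nI^{n-1}J,\qquad\mathcal D(I^nJ)\equiv\nu\big[(2n+2)I^{n+1}-(2n+3)I^{n+2}\big].$$

For any real $b$, the operator $\mathcal D-b$ thus sends each basis element to a nonzero multiple of the next, plus earlier elements. Every $P\in\mathcal R_0$ consequently has a unique decomposition

$$P=c\,I+(\mathcal D-b)G+K\,U_b,\tag{D.1}$$

with $c\in\mathbb R$, $G$ in the span of the basis, and $U_b\in\mathcal R$.

We use (D.1) to correct $K$ successively. Let $\mathsf D=\partial_s+\sum_be^{-bs}[\cdot,\mathsf k_b]$, and start with $\tilde K=K$ and $U=0$. The residual $\mathsf D\tilde K-U\tilde K$ is a formal series with exponents $b\ge1$ and coefficients in $\mathcal R_0$.

Take the exponents $b\in\mathcal S\cap[1,\infty)$ in increasing order. Decompose the coefficient of $e^{-bs}$ in the residual by (D.1), and replace

$$\tilde K\ \text{ by }\ \tilde K-e^{-bs}G,\qquad U\ \text{ by }\ U+e^{-bs}U_b.$$

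The residual becomes $c\,e^{-bs}I$ plus terms with larger exponents and coefficients in $\mathcal R_0$. If $c\ne0$, stop and set $p=b$. If the process never stops, set $p=\infty$. The coefficient $c$ plays the role of a Melnikov integral.

Carry out only the finitely many steps with $b<\nu$. Along a solution satisfying (C.3), define

$$\hat K(s)=\tilde K(s)\exp\int_s^\infty U\,ds'.$$

Since $U=\mathcal O(e^{-s})$ and $|K|\le I$, we have $\hat K=K+\mathcal O(e^{-s}I)$. By (C.2) and (C.4),

$$\hat K'=\begin{cases}\mathcal O(e^{-\nu s}I),&p\ge\nu,\\[2pt](c+o(1))\,e^{-ps}I,&p<\nu,\end{cases}\tag{D.2}$$

uniformly over these solutions. Whenever Lemma 2 applies, (C.7) also gives

$$|\hat K(r_n)|\asymp e^{-\nu(s_{n+1}-s_n)}.\tag{D.3}$$

### D.2 Necessity and the spacing law

For a bursting solution $\hat K\to0$, so $\hat K(r_n)=-\int_{r_n}^\infty\hat K'\,ds$.

If $p\ge\nu$, equations (C.8), (D.2) and (D.3) give

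$$e^{-\nu(s_{n+1}-s_n)}\le Ce^{-\nu s_{n+1}}.$$

This is impossible as $s_n\to\infty$.

If $p<\nu$, the same equations give $e^{-\nu(s_{n+1}-s_n)}\asymp e^{-ps_{n+1}}$. Hence $(\nu-p)s_{n+1}=\nu s_n+\mathcal O(1)$, which is (12).

### D.3 Existence

Let $p<\nu$. At a large time $s_*$, take the data

$$\zeta=\sqrt{E'}\,\big(\sqrt{1-x^2},\ x\big),\qquad|x|\le1/40,\quad E/2\le E'\le2E.$$

Initially $I=1-x^2$, $J=0$ and $K=x(1-x^2)$. By the normal form, $|\zeta|^2$ and $K$ change by $\mathcal O(e^{-s_*})$ over the whole future. These solutions are relaxing. The limits $E_\infty$ and $K_\infty$ of $|\zeta|^2$ and $K$ are attained uniformly, so they are continuous in $(x,E')$.

We use the following case of Browder's continuation theorem [17]. If a continuous function on a closed rectangle is negative on the bottom side and positive on the top side, then its zero set contains a compact connected set meeting both vertical sides.

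Applied to $E_\infty-E$, this gives a connected set $\mathcal C$ of data with $E_\infty=E$, on which $K_\infty$ takes both signs. All these solutions satisfy (C.3) with $\delta=1/2$, and $s_*$ is a downward zero of $\eta$.

The set $\mathcal C_-=\{cK_\infty<0\}$ is a nonempty, proper, relatively open subset of $\mathcal C$. It therefore has a boundary point $\zeta^\circ\in\mathcal C$, at which $K_\infty=0$.

For data in $\mathcal C_-$ we have $I\ge|K|\to|K_\infty|>0$, so Lemma 2 applies with $s_1=s_*$. By (D.2) and (C.8),

$$-c\hat K(r_n)=-cK_\infty+\int_{r_n}^\infty c\hat K'\,ds\ge C^{-1}e^{-ps_{n+1}}.$$

Combining this with (D.3) gives

$$s_{n+1}\le\frac\nu{\nu-p}\,s_n+C,$$

with $C$ uniform on $\mathcal C_-$. Thus, for every $s\ge s_*$, the maximum of $I$ over $[s,\frac\nu{\nu-p}s+C]$ is at least $0.7$.

By continuous dependence, this property passes to the solution with data $\zeta^\circ$. That solution has $K_\infty=0$ and $I\not\to0$, so it is bursting. ∎

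## Appendix E. Proof of Proposition 2

Here $\mu$ is constant and $\mathcal S=\mathbb N_0$. We need the coefficient $c$ in (D.1) for $b=1$ and $P=[K,\mathsf k_1]$, where $\mathsf k_1=\hat{\mathsf H}_2/\mathcal N$.

Write $\mathcal E=3h^2+\varepsilon\mathcal E_1+\varepsilon^2\mathcal E_2+\mathcal O(\varepsilon^3)$. Since $A=e^{-\lambda\phi_1/2}$,

$$\mathcal E_1=\tfrac g2q_1^2q_2-\tfrac32\mu\lambda q_1,\qquad\mathcal E_2=\tfrac\beta4q_1^4+\tfrac38\mu\lambda^2q_1^2+\sigma_0^2.$$

Let $F',F''$ be the derivatives of $F$ at $3h^2$, so that $F'=2/(3h)$. With $D=q\cdot v$,

$$\mathsf H_1=F'\mathcal E_1+D,\qquad\mathsf H_2=F'\mathcal E_2+\tfrac12F''\mathcal E_1^2.$$

Put $\mathcal E_1^\circ=\mathcal E_1-\langle\mathcal E_1\rangle$. The first generator is $S_1=S+\frac32hT$, where

$$\mathcal LS=\mathcal E_1^\circ,\quad\langle S\rangle=0,\qquad T=\tfrac14\sum_j\big(q_j^2-v_j^2/m_j^2\big),\quad\mathcal LT=D.$$

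Since $S_1$ has zero mean,

$$\hat{\mathsf H}_2=\langle\mathsf H_2\rangle+\tfrac12\big\langle\{F'\mathcal E_1^\circ+D,\ S+\tfrac32hT\}\big\rangle.$$

Integration by parts along the periodic flow gives the four contributions:

$$\begin{aligned}
\langle\{F'\mathcal E_1^\circ,S\}\rangle&=F'\langle\{\mathcal E_1^\circ,S\}\rangle-F''\langle(\mathcal E_1^{\circ})^2\rangle,\\
\langle\{F'\mathcal E_1^\circ,\tfrac32hT\}\rangle&=\langle\{D,S\}\rangle=\langle\{\mathcal E_1,T\}\rangle,\\
\langle\{D,\tfrac32hT\}\rangle&=-\frac{3h}2\sum_j\frac{\mathcal N_j}{m_j^2}-\frac1{8h}\sum_j\frac{\mathcal N_j^2}{m_j^2}.
\end{aligned}$$

With $\mathcal B=\langle\mathcal E_2\rangle+\frac12\langle\{\mathcal E_1^\circ,S\}\rangle$, we obtain

$$\hat{\mathsf H}_2=\frac{2\mathcal B}{3h}+\frac{F''}2\langle\mathcal E_1\rangle^2+\langle\{\mathcal E_1,T\}\rangle-\frac{3h}4\sum_j\frac{\mathcal N_j}{m_j^2}-\frac1{16h}\sum_j\frac{\mathcal N_j^2}{m_j^2}.\tag{E.1}$$

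To evaluate $\mathcal B$, use $w_j=(m_jq_j+iv_j)/\sqrt{2m_j}$, for which $\{w_j,w_j^*\}=-i$. The Fourier modes $f_n$ of $\mathcal E_1^\circ$, with $\mathcal Lf_n=-inf_n$ and $n>0$, are

$$f_1=-\frac{3\mu\lambda}{2\sqrt2}\,w_1,\qquad f_2=\frac g4|w_1|^2w_2,\qquad f_4=\frac g8w_1^2w_2.$$

Using $\frac12\langle\{\mathcal E_1^\circ,S\}\rangle=\sum_{n>0}\{f_n,f_n^*\}/(in)$, we find

$$\mathcal B=\tfrac38\beta\mathcal N_1^2+\tfrac38\mu\lambda^2\mathcal N_1-\frac{g^2}{256}\big(9\mathcal N_1^2+2\mathcal N_1\mathcal N_2\big)+\text{const}.$$

Also,

$$\langle\{\mathcal E_1,T\}\rangle=\frac{3g}{16}\langle q_1^2v_2\rangle=\frac{9\sqrt6}{32}\,g\,|\zeta|^3J.$$

On $|\zeta|^2=E$ we have $\mathcal N=3h^2\Omega_\infty$, $\mu=h^2(1-\Omega_\infty)$ and $\mathcal N_1=\mathcal NI$. Up to a polynomial in $K$, equation (E.1) becomes

$$\mathsf k_1=h\big(c_1I+c_2I^2+\tfrac98\nu J\big),$$

where

$$c_1=\frac{(1-\Omega_\infty)\lambda^2}4+\frac{(6-g^2)\Omega_\infty}{64}-\frac9{16},\qquad c_2=\Omega_\infty\Big(\frac{3\beta}4-\frac{7g^2}{128}-\frac{15}{64}\Big).$$

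Therefore

$$P=-h\big[2c_1J+4c_2IJ+\tfrac98\nu(2I-3I^2)\big].$$

Applying $\mathcal D-1$ to $I$, $J$ and $I^2$ gives, modulo its image,

$$2\nu J\equiv I,\qquad\nu(2I-3I^2)\equiv J,\qquad4\nu IJ\equiv I^2.$$

It follows that

$$c=-\frac h\nu\Big[c_1+\frac9{16}+\Big(\frac23-\frac1{6\nu^2}\Big)c_2\Big]=-\frac h\nu\,\mathcal M,$$

where the last equality uses $24\nu^2=g^2\Omega_\infty$. Thus $p=1$ exactly when $\mathcal M\ne0$. Otherwise $p\ge2$, the next element of $\mathcal S$. ∎
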